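\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}
\newcommand{\hf}{\hat f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cubature for MKV-FBSDEs: a short proof]{A short proof of the convergence rates of the cubature algorithm for decoupled McKean--Vlasov FBSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
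We give a short proof of the theorem of Chaudru de Raynal and Garcia Trillos on the cubature approximation of decoupled McKean--Vlasov forward backward SDEs with smooth data. All the local errors are read from one Taylor formula for ordinary differential equations.

The backward schemes of order one and two are then handled together by a discrete maximum principle. The rates, and the conditions on the parameters of the algorithm, are those of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(B^1,\dots,B^d)$ be a Brownian motion and put $B^0_t=t$. We consider on $[0,T]$ the decoupled McKean--Vlasov forward backward system
\begin{equation}\label{system}
\left\{\begin{array}{l}
dX_t=\sum_{i=0}^d V_i\big(t,X_t,\E\varphi_i(X_t)\big)\,dB^i_t,\\[2pt]
dY_t=-f\big(t,X_t,Y_t,Z_t,\E\varphi_f(X_t,Y_t)\big)\,dt+Z_t\,dB^{1:d}_t,\\[2pt]
X_0=x,\qquad Y_T=\phi(X_T).
\end{array}\right.
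\end{equation}
Here $X$, $Z$ and the $V_i$ take values in $\R^d$, while $Y$, $f$, $\phi$, $\varphi_i$ and $\varphi_f$ are scalar. Such systems arise as limits of interacting particles and in control problems with a mean field environment. For Lipschitz data, the usual contraction arguments give a unique solution \cite{Sz,BLP}.

\medskip
\textbf{The cubature algorithm and its known analysis.}
Chaudru de Raynal and Garcia Trillos \cite{CG} approximate \eqref{system} on a deterministic tree, built with the cubature formulas of Lyons and Victoir \cite{LV}. Their main result \cite[Theorem 3.1]{CG} gives an arbitrary order for the law of $X$, and orders one and two for two backward schemes.

Their proof passes, at each step, from the true diffusion to a diffusion with approximate coefficients, and then to the cubature ODE. Both comparisons are made for plain expectations and for two kinds of weighted expectations. The two backward schemes then receive separate analyses. Crisan and McMurray \cite{CMc} extend the forward estimate with the same splitting. Without mean field terms, the closest results are those of Crisan and Manolarakis \cite{CM}, who introduced the second order weight used below, and of Chassagneux and Crisan \cite{CC}. Both rest on stochastic Taylor expansions and on mean square stability.

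\medskip
\textbf{A shorter route.}
Our proof has two ingredients.

First, we never compare a step of the tree with a step of a diffusion. We expand the step of the tree in powers of a generator, and let these powers act on the solution of a PDE. The mean field error then enters only through finitely many Taylor coefficients at the left end of the step. The weights of the backward schemes are an extra coordinate of the ODE, so the same expansion covers them.

Second, we measure the backward error by $\sup_y\big(|\delta u(y)|+Kh|\delta v(y)|\big)$, where $h$ is the time step, $K$ is a constant, and $\delta u,\delta v$ are the errors on the two unknowns. With the sum \emph{inside} the supremum, one step of either scheme is dominated by an average with positive weights.

Several of the underlying ideas are classical. Telescoping along the Kolmogorov equation goes back at least to \cite{TT}. Expansions of one-step operators in powers of the generator are used, for instance, in \cite{Al}. The formula for the expected Brownian signature is due to Fawcett and to Lyons and Victoir \cite{LV}. Positive weights of the form $1+h\,\eta\cdot H$ appear for first order schemes in \cite{FTW,CR}. A single Gronwall quantity for both backward errors is used in \cite{CM,CC} in mean square, and in \cite{CG} as a sum of two separate maxima.

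\medskip
\textbf{The conditional system.}
Let $\mu_t$ be the law of $X_t$, and set
\[
w_i(t)=\la\mu_t,\varphi_i\ra,\qquad \theta(t)=\E\varphi_f(X_t,Y_t).
\]
For a path $F=(F_0,\dots,F_d)$ put $V_i^F(t,y)=V_i(t,y,F_i(t))$ and
\[
\A_F=\partial_t+V_0^F\cdot\nabla+\frac12\sum_{i=1}^d V_i^F(V_i^F)^{\top}:\nabla^2,
\qquad \V_F\psi=\big(V_i^F\cdot\nabla\psi\big)_{1\le i\le d}.
\]
We drop the index $F$ when $F=w$. Once $w$ and $\theta$ are regarded as given, \eqref{system} is a Markovian FBSDE. Its decoupling fields $u,v$ satisfy $Y_t=u(t,X_t)$, $Z_t=v(t,X_t)$ and
\begin{equation}\label{pde}
\A u+f\big(t,y,u,v,\theta(t)\big)=0,\qquad v=\V u,\qquad u(T,\cdot)=\phi ;
\end{equation}
see Lemma \ref{reg}.

\medskip
\textbf{Assumptions.}
We work in the smooth setting of \cite{CG}. As in the estimates of \cite{CG} and in \cite{CMc}, this includes boundedness of the coefficients.
\begin{description}
\item[(SB)] The functions $V_i,\varphi_i,\varphi_f,\phi$ belong to $C_b^\infty$, that is, they are bounded together with all their derivatives. The driver $f$ is smooth, its derivatives of positive order are bounded, and so is $f(\cdot,\cdot,0,0,0)$.
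\end{description}

\textbf{Objectives and organization of this paper.}
We prove the three estimates of \cite[Theorem 3.1]{CG}. The corollaries of \cite{CG} on Lipschitz data and on general dependence on the law are not discussed. Section \ref{sec:algo} describes the algorithm. Section \ref{sec:main} states the theorem and explains two points where its printed form needs a correction. Section \ref{sec:prelim} states two lemmas, from which the theorem is deduced in Section \ref{sec:proof}. The lemmas are proved in Section \ref{sec:tools}.

\medskip
\textbf{Notations.}
For a function $\psi(t,y)$, we let $\|\psi\|_n$ be the largest supremum norm of the derivatives $\partial_t^aD_y^\beta\psi$ with $2a+|\beta|\le n$. For functions that do not depend on time, this is the usual $C^n_b$ norm. We write $\varphi=(\varphi_0,\dots,\varphi_d)$, $h=T/N$ and $T_k=kh$. The constants $C$, and those implied by $O(\cdot)$, never depend on $N$, $k$ or $y$.

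\section{Algorithm}\label{sec:algo}

\textbf{Cubature on Wiener space.}
For a word $\alpha=(\alpha_1,\dots,\alpha_l)$ on $\{0,\dots,d\}$, let $\|\alpha\|$ be its length, with zeros counted twice. For a continuous path $\omega:[0,1]\to\R^d$ of bounded variation, put $\omega^0(s)=s$ and
\[
I_\alpha(\omega)=\int_{0<s_1<\dots<s_l<1}d\omega^{\alpha_1}(s_1)\cdots d\omega^{\alpha_l}(s_l).
\]
Let $I_\alpha(B)$ be the corresponding Stratonovich integral. A \emph{cubature formula of order $m\ge1$} \cite{LV} is a probability $\mathbb Q$, carried by finitely many such paths, for which
\begin{equation}\label{cub}
\EQ I_\alpha(\omega)=\E I_\alpha(B)\qquad\text{whenever }\|\alpha\|\le m .
\end{equation}
On $[T_k,T_{k+1}]$ we use the rescaled path $\tilde\omega^0(t)=t$, $\tilde\omega^i(t)=\sqrt h\,\omega^i((t-T_k)/h)$ for $i\geq1$.

\subsection{Building the tree}
Fix an integer $q\ge0$ and start from $\hmu_0=\delta_x$. Given $\hmu_k$, let $F^k$ be the polynomial path of degree less than $q$ defined by
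\begin{equation}\label{taylor}
(F_i^k)^{(p)}(T_k)=\big\la\hmu_k,\A_{F^k}^p\varphi_i(T_k,\cdot)\big\ra,\qquad 0\le p<q,\quad 0\le i\le d .
\end{equation}
This is an explicit recursion, because the right hand side involves only derivatives of $F^k$ of order less than $p$. Let $\xi^y$ solve the ODE
\begin{equation}\label{ode}
d\xi_t=\bar V_0^{F^k}(t,\xi_t)\,dt+\sum_{i=1}^dV_i^{F^k}(t,\xi_t)\,d\tilde\omega^i(t),\qquad \xi_{T_k}=y,
\end{equation}
where $\bar V_0^F=V_0^F-\frac12\sum_{i\ge1}(V_i^F\cdot\nabla)V_i^F$. For a function $g$ and a weight $H=H(\omega)$, set
\[
Q_k[g](y)=\EQ\, g(\xi^y_{T_{k+1}}),\qquad Q_k[gH](y)=\EQ\big[g(\xi^y_{T_{k+1}})H\big].
\]
If $g$ depends on time, it is evaluated at time $T_{k+1}$ in these formulas. The next measure is defined by $\la\hmu_{k+1},g\ra=\la\hmu_k,Q_k[g]\ra$. The atoms of $\hmu_k$ are the nodes of the tree at level $k$.

\subsection{Backward schemes}
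Let $m\geq3$. The schemes use the $\R^d$-valued weights
\[
H_1=h^{-1/2}\int_0^1d\omega(s),\qquad H_2=h^{-1/2}\int_0^1(4-6s)\,d\omega(s).
\]
By \eqref{cub} for the words $(i)$ and $(0,i)$, and since there are finitely many paths,
\begin{equation}\label{weights}
\EQ H_r=0,\qquad |H_r|\le Ch^{-1/2},\qquad r=1,2.
\end{equation}
For a bounded function $g$ and $z\in\R^d$, the discrete driver is
\[
\hf_k[g,z](y)=f\big(T_k,y,g(y),z,\la\hmu_k,\varphi_f(\cdot,g(\cdot))\ra\big).
\]
When $z$ is a function, it is evaluated at $y$. Both schemes start from $\hu_N=\phi$.

The \emph{scheme of order $r=1$} is
\begin{equation}\label{scheme1}
\hv_k=Q_k[\hu_{k+1}H_1],\qquad
\hu_k(y)=Q_k\big[\hu_{k+1}+h\hf_{k+1}[\hu_{k+1},z]\big](y)\quad\text{with }z=\hv_k(y).
\end{equation}
The \emph{scheme of order $r=2$} is, with $\hat G_{k+1}=\hf_{k+1}[\hu_{k+1},\hv_{k+1}]$,
\begin{equation}\label{scheme2}
\begin{gathered}
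\hv_k=Q_k\big[(\hu_{k+1}+h\hat G_{k+1})H_2\big],\qquad
\tilde u_k=Q_k\big[\hu_{k+1}+h\hat G_{k+1}\big],\\
\hu_k=Q_k\big[\hu_{k+1}+\tfrac h2\hat G_{k+1}\big]+\tfrac h2\hf_k[\tilde u_k,\hv_k].
\end{gathered}
\end{equation}
Two initializations are proposed in \cite{CG}.
\begin{description}
\item[(I0)] $\hv_N=0$, and the second order scheme computes level $N-1$ by \eqref{scheme1}.
\item[(I1)] $\hv_N=v(T,\cdot)$, and there is no special first step.
\end{description}
In practice $\hu_k$ and $\hv_k$ are computed at the nodes only. The formulas define them on all of $\R^d$, which is more convenient for the proof.

\begin{remark}
We have corrected some evident misprints of \cite{CG}. The ODE \eqref{ode} carries the Stratonovich drift, the polynomial $F^k$ is centered at $T_k$, the recursions include $k=0$, and the sign of $f$ in \eqref{pde} is the one dictated by \eqref{system}.
\end{remark}

\section{Main Results}\label{sec:main}

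Write $u_k=u(T_k,\cdot)$ and $v_k=v(T_k,\cdot)$. For the scheme of order $r$, define
\[
\mathcal E_u^r(k)=\sup_{\R^d}|\hu_k-u_k|,\qquad \mathcal E_v^r(k)=\sup_{\R^d}|\hv_k-v_k| .
\]
These dominate the maxima over the nodes considered in \cite{CG}. All constants may depend on $T$, $d$, $q$, the cubature formula, and the bounds on $V_{0},\dots,V_d$ and $f$ in \textbf{(SB)}.

\begin{theorem}\label{main}
Assume \textbf{(SB)}. For every $m\geq 1$ and $q\geq 0$,
\begin{equation}\label{forward}
\max_{0\le k\le N}|\la\mu_{T_k}-\hmu_k,\phi\ra|\le CN^{-\min\{(m-1)/2,\;q\}},
\end{equation}
where $C$ depends on $\varphi$ and $\phi$ only through $\|\varphi\|_{2q+m+2}$ and $\|\phi\|_{m+2}$.

Let $r\in\{1,2\}$, $q\ge r$ and $m\ge4r-1$, that is, $m\ge3$ for $r=1$ and $m\ge7$ for $r=2$. Then
\begin{equation}\label{backward}
\mathcal E_u^r(k)+h^{1/2}\mathcal E_v^r(k)\le C_rN^{-r},
\end{equation}
where $C_r$ depends on $\varphi,\varphi_f,\phi$ only through $\|\varphi\|_{2q+m+2}$, $\|\varphi_f\|_{m+2}$ and $\|\phi\|_{m+2+r}$. Under \textbf{(I1)} this holds for all $0\le k\le N$. Under \textbf{(I0)} the bound on $\mathcal E_u^r(k)$ holds for all $0\le k\le N$, and the bound on $\mathcal E_v^r(k)$ for $0\le k\le N-r$.
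\end{theorem}

\begin{remark}[The last levels]
In \cite{CG}, \eqref{backward} is stated for every $k$ under \textbf{(I0)}. The bound on $\mathcal E_v^r(k)$ is false for $k>N-r$, even at the nodes. Take $d=1$ and $X=B^1$.
\begin{itemize}
\item If $f=0$ and $\phi=\sin$, then $\hv_N=0$ and $v_N=\cos$.
\item If $f=\sin y$ and $\phi=0$, then $\hv_{N-1}=0$ and $v_{N-1}=2(1-e^{-h/2})\cos$.
\end{itemize}
By \eqref{forward}, $\la\hmu_k,\cos\ra\to e^{-T/2}$ for $k=N-1,N$, so $|\cos|$ is bounded below at some node of these levels. The weighted error on $v$ is thus at least of order $h^{1/2}$ in the first example and $h^{3/2}$ in the second.
\end{remark}

\begin{remark}[The Taylor coefficients]
The right hand side of \eqref{taylor} is written $\la\hmu_k,(\mathcal L^{\hmu})^p\varphi_i\ra$ in \cite{CG}, with $\mathcal L=\A-\partial_t$. For $p\le1$ the two expressions agree. For $p\ge2$, a Taylor expansion must also differentiate the coefficients in time, as \eqref{taylor} does and as is made explicit in \cite{CMc}.

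If these derivatives are omitted, \eqref{forward} fails for $q\ge3$ and $m\geq 6$. Take $d=2$, no noise, $x=0$, $V_0(t,y,w)=(t,w)$, $\varphi_0=y_1$ and $\phi=y_2$, all cut off outside a large compact set. Then $w_0-F_0^k=(t-T_k)^2/2$ and the final error is $Th^2/6$. Our proof still applies to this variant. It gives \eqref{forward} with $\min\{q,2\}$ in place of $q$, and \eqref{backward} unchanged. Indeed, for $\ell\le5$ the argument of Section \ref{sec:proof} uses only \eqref{taylor} with $p\le1$ and a bound on the other coefficients.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\textbf{Powers of the generator.}
By It\^o's formula, $\frac d{dt}\la\mu_t,\psi(t,\cdot)\ra=\la\mu_t,\A\psi(t,\cdot)\ra$ whenever $\psi$ is $C^{1,2}$ with bounded derivatives. By induction, $w$ is smooth and
\begin{equation}\label{wder}
w_i^{(p)}(t)=\la\mu_t,\A^p\varphi_i(t,\cdot)\ra .
\end{equation}
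The expression $\A_F^p\psi(t,y)$ is a linear combination of the derivatives of $\psi$ that occur in $\|\psi\|_{2p}$. Its coefficients are smooth functions of $t,y,F(t),\dots,F^{(p-1)}(t)$. They are bounded, together with their derivatives, as long as $F(t),\dots,F^{(p-1)}(t)$ are bounded.

Induction on $p$ in \eqref{wder} and \eqref{taylor} therefore bounds $w^{(p)}$ in terms of $\|\varphi\|_{2p}$, and all derivatives of $F^k$ on $[T_k,T_{k+1}]$ in terms of $\|\varphi\|_{2q}$. Write $\hat\A=\A_{F^k}$ and $\hat\V=\V_{F^k}$. For $p\geq1$ we also obtain
\begin{equation}\label{jets}
|(\hat\A^p-\A^p)\psi(T_k,y)|\le C\|\psi\|_{2p}\max_{a<p}|(F^k-w)^{(a)}(T_k)| .
\end{equation}

\textbf{Two lemmas.}
The first is the standard smoothness of the decoupling field, in the line of \cite{PP,CD}. We prove it in Section \ref{sec:tools} in order to track the norms of the data.

\begin{lemma}\label{reg}
The functions $u$ and $\theta$ are smooth, \eqref{pde} holds, and $\theta(t)=\la\mu_t,\varphi_f(\cdot,u(t,\cdot))\ra$. For $n\ge2$, the quantities $\|u\|_n$ and $\|\theta\|_{n-2}$ are bounded in terms of $\|\phi\|_n$, $\|\varphi\|_{n-2}$ and $\|\varphi_f\|_{n-2}$.

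Moreover, for $S\le T$ and $g\in C_b^\infty$, the problem $\A\psi=0$, $\psi(S,\cdot)=g$ has a smooth solution on $[0,S]\times\R^d$ with $\|\psi\|_n\le C\|g\|_n$, where $C$ depends on $\varphi$ only through $\|\varphi\|_{n-2}$.
\end{lemma}

The second lemma is the only local expansion that we need.

\begin{lemma}\label{onestep}
Let $\psi\in C_b^\infty([T_k,T_{k+1}]\times\R^d)$. If $1\le\ell\le m$, then
\begin{equation}\label{exp0}
Q_k[\psi]=\sum_{0\le 2p\le\ell}\frac{h^p}{p!}\hat\A^p\psi+O\big(h^{(\ell+1)/2}\|\psi\|_{\ell+2}\big).
\end{equation}
If $r\in\{1,2\}$ and $m\ge4r-1$, then
\begin{equation}\label{exp1}
Q_k[\psi H_r]=\hat\V\psi+(r-1)h\,\hat\V\hat\A\psi+O\big(h^r\|\psi\|_{4r+1}\big).
\end{equation}
\end{lemma}

Here and below, in an identity involving $Q_k$, the functions outside $Q_k$ are evaluated at time $T_k$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The forward approximation: proof of \eqref{forward}}
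Fix an integer $\ell$ with $1\le\ell\le\min\{m,2q+1\}$, and put
\[
e_k=\sup\big\{|\la\hmu_k-\mu_{T_k},g\ra| :\ g\in C_b^\infty,\ \|g\|_{\ell+2}\le1\big\}.
\]
Let $a$ be an integer with $0\le a\le\ell/2-1$, so that $a<q$. By \eqref{taylor} and \eqref{wder},
\[
(F_i^k-w_i)^{(a)}(T_k)=\la\hmu_k,(\hat\A^a-\A^a)\varphi_i(T_k,\cdot)\ra+\la\hmu_k-\mu_{T_k},\A^a\varphi_i(T_k,\cdot)\ra .
\]
The last term is $O(e_k)$, with a constant controlled by $\|\varphi\|_{2q+m}$. The first term vanishes for $a=0$, and is otherwise bounded by \eqref{jets}. By induction on $a$,
\begin{equation}\label{Fw}
|(F^k-w)^{(a)}(T_k)|\le Ce_k,\qquad 0\le a\le \ell/2-1 .
\end{equation}
We may now use \eqref{jets} to remove the hats in \eqref{exp0}:
\begin{equation}\label{local}
Q_k[\psi]=\sum_{0\le2p\le\ell}\frac{h^p}{p!}\A^p\psi+O\big((he_k+h^{(\ell+1)/2})\|\psi\|_{\ell+2}\big).
\end{equation}

Let $1\le j\le N$ and $\|g\|_{\ell+2}\le1$, and let $\psi$ be the solution of $\A\psi=0$, $\psi(T_j,\cdot)=g$ given by Lemma \ref{reg}. Then $\la\mu_{T_j},g\ra=\psi(0,x)$, and only the term $p=0$ remains in the sum in \eqref{local}. Hence
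\[
|\la\hmu_j-\mu_{T_j},g\ra|=\Big|\sum_{k<j}\la\hmu_k,Q_k[\psi]-\psi(T_k,\cdot)\ra\Big|\le Ch\sum_{k<j}e_k+Ch^{(\ell-1)/2}.
\]
Take the supremum over $g$. Since $e_0=0$, the discrete Gronwall lemma gives
\begin{equation}\label{ek}
\max_ke_k\le Ch^{(\ell-1)/2}.
\end{equation}
The choice $\ell=\min\{m,2q+1\}$ proves \eqref{forward}. \qed

\subsection{The backward approximation: proof of \eqref{backward}}
Fix $r\in\{1,2\}$ and write $H=H_r$. We apply Lemma \ref{reg} with $n=5r+1$. Since $n\le m+2+r$ and $n-2\le m+2$, it involves only the norms allowed in the theorem. This value of $n$ covers every function that is expanded below.

We apply the previous subsection with $\ell=2r+1$, so that $e_k\le Ch^r$. Then \eqref{local} becomes
\begin{equation}\label{L0}
Q_k[\psi]=\sum_{p=0}^r\frac{h^p}{p!}\A^p\psi+O\big(h^{r+1}\|\psi\|_{2r+3}\big).
\end{equation}
At time $T_k$, the functions $\hat\V\psi$ and $\hat\V\hat\A\psi$ depend on $F^k$ only through $F^k(T_k)$, which equals $w(T_k)+O(h^r)$ by \eqref{Fw}. So \eqref{exp1} becomes
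\begin{equation}\label{L1}
Q_k[\psi H]=\V\psi+(r-1)h\,\V\A\psi+O\big(h^r\|\psi\|_{4r+1}\big).
\end{equation}
Finally, $\la\hmu_k,\varphi_f(\cdot,u_k)\ra=\theta(T_k)+O(e_k)$, because $2r+3\le m+2$. As $f$ and $\varphi_f$ are Lipschitz,
\begin{equation}\label{L2}
\big|\hf_k[g,z](y)-f\big(T_k,y,u_k(y),z',\theta(T_k)\big)\big|\le C\big(\|g-u_k\|_0+|z-z'|+h^r\big).
\end{equation}

Set $\delta u_k=\hu_k-u_k$, $\delta v_k=\hv_k-v_k$, and
\[
M_k=\sup_{\R^d}\big(|\delta u_k|+h|\delta v_k|\big),\qquad R_k=M_{k+1}+Q_k\big[|\delta v_{k+1}|\big].
\]
Note that $R_k$ is a function of $y$, and that $hR_k\le(1+T)M_{k+1}$. The two claims below concern any level $k$ computed by the formulas of order $r$.

\begin{claim}[Consistency]\label{cons}
There is $C_0\ge1$ such that, pointwise on $\R^d$,
\begin{align}
|\delta v_k-Q_k[\delta u_{k+1}H]|&\le C_0\big(\sqrt h\,R_k+h^r\big),\label{cv}\\
|\delta u_k-Q_k[\delta u_{k+1}]|&\le C_0h\big(R_k+|\delta v_k|+h^r\big).\label{cu}
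\end{align}
\end{claim}

\begin{proof}
Let $G=-\A u=f(t,y,u,v,\theta)$. We insert the exact solution in the schemes and subtract.

Let $r=1$. By \eqref{L1}, $v_k=Q_k[uH]+O(h)$, which gives \eqref{cv}. Fix $y$ and put $\chi(t,y')=f(t,y',u(t,y'),v_k(y),\theta(t))$. By \eqref{L0}, at the point $y$ we have $Q_k[\chi]=G+O(h)$ and $Q_k[u]=u_k-hG+O(h^2)$. Thus $u_k=Q_k[u+h\chi]+O(h^2)$ at $y$. Subtracting this from \eqref{scheme1} and using \eqref{L2} gives \eqref{cu}.

Let $r=2$. By \eqref{L0},
\[
Q_k[u]=u_k-hG-\tfrac{h^2}2\A G+O(h^3),\qquad Q_k[G]=G+h\A G+O(h^2).
\]
These identities, and \eqref{L1} for $\psi=u+hG$, give
\begin{gather*}
v_k=Q_k[(u+hG)H]+O(h^2),\qquad u_k=Q_k[u+hG]+O(h^2),\\
u_k=Q_k[u+\tfrac h2G]+\tfrac h2G+O(h^3).
\end{gather*}
Subtract them from the three formulas in \eqref{scheme2}. By \eqref{L2},
\[
Q_k\big[|\hat G_{k+1}-G|\big]\le C(R_k+h^2).
\]
Since $h|H|\le C\sqrt h$, the first difference gives \eqref{cv}. Since $hR_k\le CM_{k+1}$, the second gives $\|\tilde u_k-u_k\|_0\le C(M_{k+1}+h^2)$. Using \eqref{L2} again,
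\[
|\hf_k[\tilde u_k,\hv_k]-G(T_k,\cdot)|\le C(M_{k+1}+|\delta v_k|+h^2),
\]
and the third difference gives \eqref{cu}.
\end{proof}

\begin{claim}[Maximum principle]\label{stab}
Let $D_k=\sup_{\R^d}\big(|\delta u_k|+4C_0h|\delta v_k|\big)$, so that $M_k\le D_k\le4C_0M_k$. Then
\[
D_k\le(1+Ch)D_{k+1}+Ch^{r+1}.
\]
\end{claim}

\begin{proof}
Fix $y$. Applying \eqref{cu} and then \eqref{cv}, we get
\begin{equation}\label{step}
|\delta u_k|+4C_0h|\delta v_k|\le|Q_k[\delta u_{k+1}]|+5C_0h|Q_k[\delta u_{k+1}H]|+C_0(1+5C_0\sqrt h)hR_k+Ch^{r+1}.
\end{equation}
By \eqref{weights} there is $h_0>0$ such that $5C_0\sqrt h\le1$ and $5C_0h|H|\le\frac12$ for $h\le h_0$. If $h>h_0$, then \eqref{step} gives $D_k\le C(D_{k+1}+1)$, which is the claim with a larger constant.

Assume $h\le h_0$. For a suitable unit vector $\eta\in\R^d$, the first two terms on the right of \eqref{step} add up to $|Q_k[\delta u_{k+1}P]|$, where
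\[
P=1+5C_0h\,\eta\cdot H .
\]
This weight satisfies $P\ge\frac12$ and $\EQ P=1$. The third term is at most
\[
2C_0hR_k\le2C_0hD_{k+1}+Q_k\big[4C_0h|\delta v_{k+1}|\,P\big].
\]
The right hand side of \eqref{step} is therefore at most
\[
Q_k\big[(|\delta u_{k+1}|+4C_0h|\delta v_{k+1}|)P\big]+2C_0hD_{k+1}+Ch^{r+1}\le(1+2C_0h)D_{k+1}+Ch^{r+1}.\qedhere
\]
\end{proof}

We can now conclude. Under \textbf{(I1)} we have $D_N=0$. The formulas \eqref{scheme1} never use $\hv_N$, so we may also take $\delta v_N=0$ when analysing them under \textbf{(I0)}. For the second order scheme under \textbf{(I0)}, Claim \ref{stab} with $r=1$ and $k=N-1$ then gives $M_{N-1}\le Ch^2$.

In every case the recursion of order $r$ starts from a level where $D$ is $O(h^r)$. Iterating Claim \ref{stab} gives $M_k\le D_k\le Ch^r$ at all the earlier levels, which is the bound on $\mathcal E_u^r$. At each level computed by the formulas of order $r$, \eqref{cv} and \eqref{weights} give
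\[
\sqrt h\,|\delta v_k|\le C\big(M_{k+1}+hR_k+h^{r+1/2}\big)\le Ch^r .
\]
These levels are $k\le N-r$ under \textbf{(I0)}, and $k\le N-1$ under \textbf{(I1)}, where moreover $\delta v_N=0$. This proves \eqref{backward}. \qed

\section{Mathematical tools}\label{sec:tools}

\subsection{One-step errors: proof of Lemma \ref{onestep}}
Fix $i\in\{1,\dots,d\}$. Let $\gamma(t)=1$ if $r=1$, and $\gamma(t)=4h-6(t-T_k)$ if $r=2$. We add to \eqref{ode} the coordinate $b_t=\int_{T_k}^t\gamma\,d\tilde\omega^i$, whose final value is $h^rH_r^i$. The curve $\zeta_t=(t,\xi^y_t,b_t)$ solves $d\zeta=\sum_{j=0}^d W_j(\zeta)\,d\tilde\omega^j$ for the vector fields
\[
W_0=\partial_t+\bar V_0^{F^k}\cdot\nabla,\qquad W_j=V_j^{F^k}\cdot\nabla+\mathbf 1_{\{j=i\}}\gamma\,\partial_b\quad(1\le j\le d).
\]
Let $\Psi$ be $\psi$ or $b\psi$, and write $W_\alpha=W_{\alpha_1}\cdots W_{\alpha_l}$. Iterating the fundamental theorem of calculus gives
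\begin{equation}\label{odetaylor}
\Psi(\zeta_{T_{k+1}})=\sum_{\|\alpha\|\le\ell}h^{\|\alpha\|/2}I_\alpha(\omega)\,W_\alpha\Psi(\zeta_{T_k})+O\big(h^{(\ell+1)/2}\|\psi\|_{\ell+2}\big).
\end{equation}
Indeed, the remainder is a finite sum of iterated integrals of $W_\alpha\Psi(\zeta)$ along $\tilde\omega$, with $\ell<\|\alpha\|\le\ell+2$. The total variation of $\tilde\omega^0$ is $h$, and that of the other components is $O(\sqrt h)$. The integrands are $O(\|\psi\|_{\ell+2})$, because $b$, $\gamma$, $\gamma'$ and the derivatives of $F^k$ are bounded.

Next, in noncommuting variables $\mathsf s_0,\dots,\mathsf s_d$,
\[
\sum_\alpha\E I_\alpha(B)\,\mathsf s_{\alpha_1}\cdots\mathsf s_{\alpha_l}=\exp\Big(\mathsf s_0+\frac12\sum_{j=1}^d\mathsf s_j^2\Big).
\]
This holds because the series $\Sigma_t$ of iterated integrals over $[0,t]$ solves $d\Sigma=\sum_j\Sigma\,\mathsf s_j\circ dB^j$, whose It\^o drift is $\Sigma(\mathsf s_0+\frac12\sum_{j\geq1}\mathsf s_j^2)$. Put $\W=W_0+\frac12\sum_{j\ge1}W_j^2$. Averaging \eqref{odetaylor} and using \eqref{cub}, we obtain for $\ell\le m$
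\begin{equation}\label{avg}
\EQ\Psi(\zeta_{T_{k+1}})=\sum_{0\le2p\le\ell}\frac{h^p}{p!}\W^p\Psi(T_k,y,0)+O\big(h^{(\ell+1)/2}\|\psi\|_{\ell+2}\big).
\end{equation}
Since $\W\psi=\hat\A\psi$, the choice $\Psi=\psi$ gives \eqref{exp0}.

Now take $\Psi=b\psi$ and $\ell=4r-1$, and abbreviate $A=\hat\A$ and $L=V_i^{F^k}\cdot\nabla$. We have $\W(b\psi)=bA\psi+\gamma L\psi$. As $\gamma$ is affine, it follows that at $b=0$
\begin{align*}
\W(b\psi)&=\gamma L\psi,\\
\W^2(b\psi)&=\gamma(LA+AL)\psi+\gamma'L\psi,\\
\W^3(b\psi)&=\gamma(LA^2+ALA+A^2L)\psi+\gamma'(LA+2AL)\psi .
\end{align*}
For $r=1$, the sum in \eqref{avg} is $hL\psi$. For $r=2$ we have $\gamma(T_k)=4h$ and $\gamma'=-6$. Up to $O(h^4\|\psi\|_{9})$, the sum is then
\[
4h^2L\psi+\big(2h^3(LA+AL)-3h^2L\big)\psi-h^3(LA+2AL)\psi=h^2L\psi+h^3LA\psi .
\]
In both cases the remainder is $O(h^{2r}\|\psi\|_{4r+1})$, and division by $h^r$ gives \eqref{exp1}. \qed

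\subsection{The conditional PDE: proof of Lemma \ref{reg}}
The last assertion of the lemma is the case $f=0$ on $[0,S]$, combined with linearity. So it suffices to treat \eqref{pde}. We use vanishing viscosity and two classical facts.
\begin{enumerate}
\item[(a)] A uniformly parabolic Cauchy problem of the form \eqref{visc} below, with $C_b^\infty$ coefficients and terminal value, $f$ as in \textbf{(SB)} and $\theta_\varepsilon$ smooth, has a solution in $C_b^\infty([0,T]\times\R^d)$. This is \cite[Theorem V.8.1]{LSU}, followed by repeated use of the Schauder estimate \cite[Theorem IV.5.1]{LSU}.
\item[(b)] Let $U$ be a bounded vector-valued It\^o process on $[t,T]$, with drift $a$ and diffusion coefficient $\Lambda$. If $|a|\le\rho+K(|U|+|\Lambda|)$ for a process $\rho\ge0$, then
\[
\E\Big[|U_t|^2+\int_t^T|\Lambda_s|^2ds\Big]\le C(K,T)\,\E\Big[|U_T|^2+\Big(\int_t^T\rho_s\,ds\Big)^2\Big].
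\]
This is the basic $L^2$ estimate for BSDEs \cite[Proposition 3.2]{BDHPS}.
\end{enumerate}

(i) \emph{Space derivatives.}
The function $\theta$ is continuous. For $0<\varepsilon\le1$, choose smooth $\theta_\varepsilon$ with $|\theta_\varepsilon|\le\|\varphi_f\|_0$ and $\theta_\varepsilon\to\theta$ uniformly as $\varepsilon\to0$. Put $\A^\varepsilon=\A+\frac{\varepsilon^2}2\Delta$, and let $\psi$ be the solution given by (a) of
\begin{equation}\label{visc}
\A^\varepsilon\psi+f(t,y,\psi,\V\psi,\theta_\varepsilon(t))=0,\qquad\psi(T,\cdot)=\phi .
\end{equation}
The diffusion $X^\varepsilon$ associated with $\A^\varepsilon$ is driven by $2d$ vector fields $\sigma_j$, namely $V_1^w,\dots,V_d^w$ and $\varepsilon$ times the coordinate vectors. Let $D^\nu\psi$ be the array of space derivatives of order $\nu$, and let $\Gamma_\nu=\sum_j|\sigma_j\cdot\nabla D^\nu\psi|^2$. We prove by induction on $\nu\geq0$ that, for $X^\varepsilon$ started at any $(t,y)$,
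\begin{equation}\label{apriori}
|D^\nu\psi(t,y)|^2+\E\int_t^T\Gamma_\nu(s,X^\varepsilon_s)\,ds\le C,
\end{equation}
where $C$ is independent of $\varepsilon,t,y$ and depends on $\phi$ only through $\|\phi\|_\nu$.

Assume this for all smaller orders. We claim that
\begin{equation}\label{comm}
|\A^\varepsilon D^\nu\psi|\le C\big(1+|D^\nu\psi|+\Gamma_\nu^{1/2}+\mathbf 1_{\{\nu=2\}}\Gamma_1\big).
\end{equation}
For $\nu=0$ this is the linear growth of $f$. For $\nu\geq1$, apply $D^\nu$ to \eqref{visc}. In the commutator of $D^\nu$ and $\A^\varepsilon$, the terms of order $\nu+1$ have exactly one derivative on $\sigma_j\sigma_j^\top$. They keep an undifferentiated factor $\sigma_j$, so they are $O(\Gamma_\nu^{1/2})$. The other terms are $O(1+|D^\nu\psi|)$.

By the chain rule, $D^\nu$ of the nonlinear term is a sum of bounded functions times products of factors $D^l\psi$ and $D^l\V\psi$, where the orders $l\ge1$ add up to at most $\nu$. Factors of order at most $\nu-2$ are bounded. Factors of order $\nu-1$ or $\nu$ are $O(1+|D^\nu\psi|+\Gamma_\nu^{1/2})$. A product contains two factors of the latter kind only if $\nu=2$. Both then have order one, and the product is $O(1+\Gamma_1)$. This proves \eqref{comm}.

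Now apply (b) to $U_s=D^\nu\psi(s,X^\varepsilon_s)$, with $\rho=C(1+\mathbf 1_{\{\nu=2\}}\Gamma_1)$. This gives \eqref{apriori} at once if $\nu\ne2$. If $\nu=2$, we also use that, by the Markov property and \eqref{apriori} for $\nu=1$,
\[
\E\Big(\int_t^T\Gamma_1\,ds\Big)^2=2\,\E\int_t^T\Gamma_1(s,X_s^\varepsilon)\,\E\Big[\int_s^T\Gamma_1\,ds'\,\Big|\,X^\varepsilon_s\Big]ds\le C .
\]

(ii) \emph{Passage to the limit.}
By \eqref{apriori} and \eqref{visc}, all $D^\nu\psi$ and $\partial_tD^\nu\psi$ are bounded uniformly in $\varepsilon$. Along a sequence $\varepsilon\to0$, the functions $\psi$ and all their space derivatives converge locally uniformly. The limit $u$ is a classical solution of \eqref{pde}, with the same bounds on its space derivatives. By It\^o's formula and uniqueness for Lipschitz BSDEs, $u$ and $\V u$ are the decoupling fields. In particular $\theta(t)=\la\mu_t,\varphi_f(\cdot,u(t,\cdot))\ra$.

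(iii) \emph{Time derivatives.}
Suppose that all $D^\nu u$ have $a$ bounded continuous time derivatives. As in \eqref{wder}, $\theta$ is then of class $C^a$, and
\[
\theta^{(a)}(t)=\big\la\mu_t,\A^a[\varphi_f(\cdot,u)](t,\cdot)\big\ra .
\]
We may therefore apply $\partial_t^aD^\nu$ to \eqref{pde}. This expresses $\partial_t^{a+1}D^\nu u$ through the derivatives of $w$ and $\theta$ of order at most $a$, and through the $\partial_t^{a'}D^{\nu'}u$ with $a'\le a$ and $2a'+\nu'\le2(a+1)+\nu$. Induction on $a$ gives smoothness. It also gives the stated bounds, since $2(a+1)\le n$ means that only derivatives of $\varphi$ and $\varphi_f$ of order at most $2a\le n-2$ occur. \qed

\end{document}
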